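\documentclass[prd,aps,twocolumn,amsmath,amssymb]{revtex4}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\bk{{\bf k}}
\def\bq{{\bf q}}
\def\bX{{\bf X}}

\begin{document}

\title{Sound and Jeans Instability in String Gas Cosmology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute the real-time response of an ideal gas of closed strings above the Hagedorn density to an inhomogeneous gravitational potential. On scales large compared to the string length, density perturbations obey a product of two diffusion equations. The speed of sound is proportional to the wave number, and sound does not propagate. On a static background there is one growing mode for each wavelength above a Jeans length of order $(\alpha'/G\rho)^{1/4}$. We find its growth rate in closed form for bosonic, type II and heterotic strings.
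\end{abstract}

\maketitle

\section{Introduction}

In string gas cosmology (SGC) \cite{BV} the universe begins as a compact space filled with closed strings near the Hagedorn temperature. This phase is taken to be quasi-static, and its thermal fluctuations have been proposed as the seeds of cosmological structure \cite{NBV}. The scenario requires the gas to stay nearly homogeneous on a torus far larger than the string length $l_s=\sqrt{\alpha'}$. One therefore needs to know on which scales the gas is Jeans unstable, and how fast the instability grows.

For an ordinary fluid both questions are answered by the speed of sound. Lashkari and Brandenberger \cite{LB} computed it from the microcanonical equation of state of strings on a torus of radius $R$, with the result
\be \label{LB}
\Big(\frac{\partial p}{\partial\rho}\Big)_S = \frac49\,\rho R\, l_s^2\,(\beta-\beta_0) .
\ee
Here $\beta_0$ is the inverse Hagedorn temperature, and $\beta-\beta_0$ is exponentially small in $\rho R l_s^3$. They stressed that (\ref{LB}) describes a compression of the whole torus. The thermodynamics is not extensive, so the result need not apply to a part of the torus, and they doubted that the fluid equation for density perturbations applies to strings at all. The Jeans problem was thus left open, and it has been listed as a serious concern for SGC \cite{RHB}.

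In this paper we derive the equation obeyed by inhomogeneous perturbations from the motion of the strings. In a weak potential $\Phi$ it reads
\be \label{main}
(\partial_t-D_L\nabla^2)(\partial_t-D_R\nabla^2)\,\delta\rho=\rho_w\nabla^2\Phi ,
\ee
where $\rho_w$ is the energy density in long strings. The constants $D_L$ and $D_R$ belong to the left- and right-movers. Each equals $l_s/4$ for a bosonic sector and $l_s/\sqrt8$ for a supersymmetric one. The speed of sound at wave number $k$ is therefore $c_s^2=D_LD_Rk^2$, which is exponentially larger than (\ref{LB}) for every nonzero mode of the torus. We bound the corrections due to small loops and finite volume, uniformly in $R$. We then obtain the growth rate $s$ of the Jeans instability, which for type II strings is
\be \label{typeII}
s=\sqrt{4\pi G\rho_w}-\sqrt{\alpha'/8}\;k^2 .
\ee
As in \cite{LB}, the gas is ideal and the expansion of the background is neglected.

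Previous work has determined two limits of (\ref{main}). The static limit is described by the thermal scalar equations of Horowitz and Polchinski \cite{HP}. These have recently been used to find thresholds of instability \cite{Chu,EST} and static tidal responses \cite{ELT} of self-gravitating strings, and our Jeans length can also be obtained from them. Being Euclidean, they give neither growth rates nor relaxation rates, as is emphasized in \cite{EST}. The homogeneous limit was studied by Sasai and Zahabi \cite{SZ,Sasai}, who computed the viscosity of a highly excited string at $k=0$. We will recover both limits as checks.

The work closest to ours in method is that of Ma\~nes \cite{Manes}. He extracted the time-dependent density correlator of a single excited string from scattering amplitudes, and showed that it is a convolution of random walks. We need the corresponding correlator on a torus, with winding, for a gas of strings of all lengths. Other approaches to time dependence include Boltzmann equations for the distribution of lengths \cite{Frey}, transport equations for classical strings \cite{SV}, and cosmologies sourced by the thermal scalar \cite{PRW}. To our knowledge, Eq.~(\ref{main}) and the resulting dispersion relation have not been obtained before.

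Section II recalls the distribution of string lengths and shapes. In Section III we compute the density response and the speed of sound. Section IV includes self-gravity, and the final section discusses the consequences for SGC and the limits of the analysis.

\section{Thermodynamics of Long Strings}

We take three large dimensions forming a torus of volume $V=(2\pi R)^3$, with $R\gg l_s$. The other dimensions have string size. The tension is $\mu=1/2\pi\alpha'$, and a string of energy $\epsilon$ has length $\ell=\epsilon/\mu$. Let $c_L$ and $c_R$ be the transverse central charges, equal to 24 for a bosonic sector and 12 for a supersymmetric one. For $j=L,R$ we define
\be \label{defs}
\beta_j=2\pi l_s\sqrt{c_j/6},\qquad D_j=\frac{1}{2\mu\beta_j},
\ee
and we label the sectors so that $D_L\le D_R$. With $D=(D_L+D_R)/2$, the inverse Hagedorn temperature is
\be \label{beta0}
\beta_0=\frac{\beta_L+\beta_R}{2}=\frac{D}{2\mu D_LD_R}.
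\ee

We use two standard results of microcanonical string thermodynamics \cite{DJT} (see also \cite{SH}). Above a cutoff length $\ell_0\sim l_s$, the density of states of one string is
\be \label{single}
f(\epsilon)=\frac1\epsilon\sum_{\bq}e^{\beta_\bq\epsilon},\qquad
\beta_\bq\simeq\beta_0-\frac{Dq^2}{\mu},
\ee
where $\bq\in\mathbb{Z}^3/R$. In a gas with total energy $E=\rho V$ and density of states $\Omega(E)$, the mean number of strings per unit energy is $f(\epsilon)\Omega(E-\epsilon)/\Omega(E)$. The number per unit length is thus
\be \label{number}
N(\ell)=\frac{F(\ell)Z_\ell}{\ell},\qquad Z_\ell=\sum_\bq e^{-Dq^2\ell},
\ee
with $F(\ell)=e^{\beta_0\mu\ell}\,\Omega(E-\mu\ell)/\Omega(E)$. We set $F=0$ for $\ell<\ell_0$ and return to the lighter states below.

The term $\bq=0$ in (\ref{single}) gives the partition function a simple pole at $\beta_0$. Under the inverse Laplace transform this pole acts as an integration over energy. Hence $e^{-\beta_0E}\Omega(E)$ is proportional to the probability that the remaining strings, held at temperature $1/\beta_0$, have energy less than $E$. It rises monotonically, and it saturates once $\rho$ exceeds the Hagedorn density $\rho_0\sim l_s^{-4}$. It follows that
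\be \label{F}
0\le F\le1,\qquad
\rho_w\equiv\frac{\mu}{V}\int d\ell\,F(\ell)\simeq\rho-\rho_0 .
\ee
The density $\rho_w$ is carried by long strings which wind the torus. We will not need the detailed shape of $F$. In estimates we assume $\rho_w\gtrsim l_s^{-4}$, which includes the regime $\rho\gg\rho_0$ of \cite{LB}.

We also need the distribution of shapes and velocities at fixed length. This is the random walk distribution \cite{MT,DV,Manes}, whose normalization we now recall. The motion in the large dimensions is
\be
\bX(\sigma,t)=\bX_L(u)+\bX_R(v),
\ee
where $u=t+\sigma$ and $v=t-\sigma$, and the derivatives $\bX_j'$ have period $\ell$. Let $H_j=\mu\int_0^\ell \bX_j'^{\,2}$, where we keep only modes with wavelength much larger than $l_s$. The zero modes, which carry momentum and winding, are included. The mass shell conditions leave an oscillator level $\alpha'(\epsilon^2-4\epsilon H_j)/4$ for the other modes of sector $j$. By Cardy's formula their entropy is
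\be
\sum_j\frac{\beta_j}{2}\sqrt{\epsilon^2-4\epsilon H_j}\simeq\beta_0\epsilon-\beta_LH_L-\beta_RH_R .
\ee
The long modes are highly occupied and hence classical, and they have the Gaussian weight $\exp(-\beta_LH_L-\beta_RH_R)$. In other words, each component of $\bX_j'$ is a white noise on the circle, with variance $D_j$ per unit length.

The winding vector ${\bf w}=\int_0^\ell(\bX_L'-\bX_R')$ must lie in $2\pi R\,\mathbb{Z}^3$. We impose this by inserting $\sum_\bq e^{i\bq\cdot{\bf w}}$ into Gaussian averages. The average of this factor alone is $Z_\ell$, in agreement with (\ref{single}). The momentum can be treated as continuous, since its spread $(\epsilon/\beta_0)^{1/2}$ is much larger than $1/R$.

The counting of states is done in light-cone gauge, whose axis we may choose orthogonal to the wave vector of the perturbation. We use the resulting measure in the gauge $X^0=t$, in which the energy density of a string is $\mu\int d\sigma\,\delta^3({\bf x}-\bX)$. The two parametrizations of a piece of string of length $u$ differ by its extent along the light-cone axis. This is of order $(Du)^{1/2}$, and is negligible compared to $u$ when $u\gg l_s$. The Gaussian description thus holds to leading order for lengths and times large compared to $l_s$. We work in this regime throughout.

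\section{Density Response and Speed of Sound of a String Gas}

A weak potential adds $\int d^3x\,\Phi\rho$ to the Hamiltonian. For a nonzero wave vector $\bk\in\mathbb{Z}^3/R$ we define the response function by
\be \label{Kdef}
\delta\rho_\bk(t)=-\int_0^\infty dt'\,K(t')\,\Phi_\bk(t-t'),
\ee
and write $\hat K(s)=\int_0^\infty dt\,e^{-st}K(t)$. The response is fixed by the correlator of the unperturbed gas,
\be
C(t)=\frac1V\langle\rho_\bk(t)\rho_{-\bk}(0)\rangle,\quad
\rho_\bk=\int d^3x\,e^{-i\bk\cdot{\bf x}}\rho .
\ee
Indeed, linear response theory \cite{Kubo} applied to the microcanonical distribution $\delta(E-H)/\Omega$ gives
\be \label{FDT}
K(t)=-\frac1\Omega\frac{\partial}{\partial E}\big[\Omega\,\dot C(t)\big]\simeq-\beta_0\dot C(t).
\ee
To see the last step, note that by (\ref{number}) the product $\Omega C$ depends on $E$ only through $\Omega(E-\mu\ell)$. The derivative of its exponential factor gives $\beta_0$. The derivative of the slowly varying prefactor amounts to a shift of $E$ by $1/\beta_0$, which is negligible. No canonical ensemble is assigned to a part of the torus, so the difficulty raised in \cite{LB} does not arise.

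Different strings have independent, uniformly distributed centers of mass. Only pairs of points on the same string therefore contribute to $C$, and
\be \label{C}
C(t)=\frac{\mu^2}{V}\int d\ell\,F(\ell)\int_0^\ell d\sigma\,W(u,v),
\ee
where $W=Z_\ell\langle e^{-i\bk\cdot[\bX(\sigma,t)-\bX(0,0)]}\rangle$.

To evaluate $W$, write $u=n\ell+r$ with $n$ an integer and $0\le r<\ell$. After the winding constraint is inserted, the noise $\bX_L'$ appears in the phase with coefficient $\bq-(n+1)\bk$ on an interval of length $r$, and with coefficient $\bq-n\bk$ on the rest of the circle. The same holds for $\bX_R'$ with $u\to v$ and $\bq\to-\bq$. The Gaussian average is then
\be \label{W}
W=\sum_\bq e^{-\frac12D_LQ(\bq,u)-\frac12D_RQ(-\bq,v)},
\ee
where
\bea \label{Q}
Q(\bq,u)&=&r\,[\bq-(n+1)\bk]^2+(\ell-r)(\bq-n\bk)^2\nonumber\\
&=&\ell\,(\bq-\bk u/\ell)^2+k^2r(\ell-r)/\ell .
\eea

The time derivative in (\ref{FDT}) can be taken exactly. Let $m$ be the integer part of $v/\ell$. We have $\partial_uQ(\bq,u)=(2n+1)k^2-2\bq\cdot\bk$ and $\beta_jD_j=1/2\mu$. The terms linear in $\bq$ cancel between the two sectors in the combination
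\be \label{identity}
(\beta_L\partial_u+\beta_R\partial_v)W=-\frac{k^2}{2\mu}(n+m+1)\,W .
\ee
The operator on the left equals $\beta_0\partial_t+\frac12(\beta_L-\beta_R)\partial_\sigma$, and its second term drops out of (\ref{C}) because $W$ is periodic in $\sigma$. For $t>0$, the integer $n+m+1$ counts the periodic images of $\sigma$ which lie in $[-t,t]$. Unfolding the circle, we obtain
\be \label{K}
K(t)=\frac{\mu k^2}{2V}\int d\ell\,F(\ell)\int_{-t}^{t}d\sigma\,W(u,v).
\ee
This is the response of the gas, with all lengths and winding numbers included. Every term is positive. The density perturbation produced by an impulse therefore never changes sign, as it would if a sound wave were excited.

We split $K=K_0+K_1$, where $K_0$ comes from the term $\bq=0$ in (\ref{W}). For $u\ge0$,
\be \label{Q0}
Q(0,u)=k^2[n^2\ell+(2n+1)r]\ge k^2u,
\ee
with equality if $u\le\ell$. Replacing $Q(0,u)$ by $k^2u$, and likewise for $v$, turns $K_0$ into
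\be \label{Kinf}
K_\infty(t)=\rho_w\,\frac{e^{-D_Lk^2t}-e^{-D_Rk^2t}}{D_R-D_L}.
\ee
For $D_L=D_R$ this means $\rho_wk^2t\,e^{-Dk^2t}$.

We now show in three steps that $K_\infty$ dominates. The symbol $\lesssim$ denotes an inequality up to a numerical factor independent of $E$, $R$, $k$ and $s$. We will use $kR\ge1$ repeatedly.

First, $u$ and $v$ are at most $2t$ in (\ref{K}), so only strings with $\ell<2t$ contribute to $K_\infty-K_0$. From (\ref{Q0}) and $F\le1$,
\be \label{step1}
0\le K_\infty-K_0\le\frac{2\mu k^2t^2}{V}\,e^{-D_Lk^2t}.
\ee
At real $x\ge0$ the Laplace transform of the right side is
\be \label{step1b}
\frac{4\mu k^2}{V(x+D_Lk^2)^3}\lesssim\frac{\mu k}{D^2(x+Dk^2)} .
\ee

Second, we bound $K_1$ at early times. By the second line of (\ref{Q}), each term of (\ref{W}) is at most
\be \label{square}
\exp\Big[-D\ell(\bq-\bq_*)^2-\frac{D_LD_Rk^2t^2}{D\ell}\Big],
\ee
where $\bq_*=\bk(D_Lu-D_Rv)/2D\ell$. In (\ref{K}) we have $|\bq_*|\le2kt/\ell$. Let $t<t_1\equiv1/4Dk^2$. Then
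\be
\sum_{\bq\ne0}e^{-D\ell(\bq-\bq_*)^2}\lesssim V(D\ell)^{-3/2}.
\ee
For $D\ell\le R^2$ this holds for any $\bq_*$, by comparison with the integral. For $D\ell>R^2$ it holds because $|\bq_*|\le1/2R$, so that $|\bq-\bq_*|\ge q/2$ and the sum is exponentially small in $D\ell/R^2$. Hence, for $t<t_1$,
\be \label{step2}
K_1\lesssim\mu k^2t\int_0^\infty\!\frac{d\ell}{(D\ell)^{3/2}}\,
e^{-\frac{D_LD_Rk^2t^2}{D\ell}}\lesssim\frac{\mu k}{D^2}.
\ee

Third, we bound the time integral of $K_1$. By (\ref{square}), $C(t)$ vanishes at late times, so $\hat K(0)=\beta_0C(0)$. At $t=0$,
\be
W=\sum_\bq e^{-D(\bq-\bk)^2\sigma-Dq^2(\ell-\sigma)} .
\ee
The terms $\bq=0$ and $\bq=\bk$ each contribute at most $\mu\rho_w/Dk^2$ to $C(0)$. In the other terms we use $F\le1$ and integrate over $\sigma$ and $\ell-\sigma$ independently. With (\ref{beta0}) this gives
\be \label{static}
\hat K(0)\le\frac{\rho_w}{D_LD_Rk^2}
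+\frac{\beta_0\mu^2}{D^2V}\sum_{\bq\ne0,\bk}\frac{1}{q^2(\bq-\bk)^2}.
\ee
The first term is exactly $\hat K_\infty(0)$. The sum is symmetric under $\bq\to\bk-\bq$, and on the half with $q\le|\bq-\bk|$ we have $|\bq-\bk|\ge\max(q,k/2)$. The sum is therefore $\lesssim V/k$. Subtracting $\hat K_0(0)$ and using (\ref{step1b}) at $x=0$, we find
\be \label{step3}
\int_0^\infty dt\,K_1(t)\lesssim\frac{\mu}{D^3k}.
\ee

Since $K_1\ge0$, we have $|\hat K_1(s)|\le\hat K_1(x)$ with $x={\rm Re}\,s$. For $x\le Dk^2$ we bound this by (\ref{step3}). For $x>Dk^2$ we use (\ref{step2}) when $t<t_1$, and (\ref{step3}) with $e^{-xt}\le1/xt_1$ when $t>t_1$. In both cases $\hat K_1(x)$ obeys the same bound as in (\ref{step1b}).

In summary, for all ${\rm Re}\,s\ge0$ and all nonzero modes of the torus,
\bea \label{result}
\hat K(s)&=&\frac{\rho_wk^2}{(s+D_Lk^2)(s+D_Rk^2)}+{\cal E}(s),\nonumber\\
|{\cal E}(s)|&\lesssim&\frac{\mu k}{D^2({\rm Re}\,s+Dk^2)} .
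\eea
This is our main result. For $|s|\lesssim Dk^2$ the relative size of ${\cal E}$ is at most of order $kl_s/(\rho_wl_s^4)$. The states with $\ell\lesssim l_s$ form an ordinary particle gas and add a term of order $l_s^{-4}$ to $\hat K$. This is smaller than the bound on ${\cal E}$ when $|s|\ll k\ll l_s^{-1}$.

The leading term of (\ref{result}) is equivalent to (\ref{main}), or
\be \label{fluid}
\delta\ddot\rho_\bk+2Dk^2\delta\dot\rho_\bk+c_s^2k^2\delta\rho_\bk=-\rho_wk^2\Phi_\bk .
\ee
The speed of sound, defined as usual by the restoring force, is
\be \label{cs}
c_s^2(k)=D_LD_Rk^2=\frac{\alpha'k^2}{2\kappa},
\ee
with $\kappa=8$, $4$ and $4\sqrt2$ for the bosonic, type II and heterotic string respectively. Compressing the long strings uniformly costs almost no entropy, which is why (\ref{LB}) is so small. Imposing a density gradient on a random walk does cost entropy. The damping is exactly critical for bosonic and type II strings. For the heterotic string it is slightly more than critical, and there are two relaxation rates in the ratio $\sqrt2$.

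The result can be checked in three independent ways. In the static limit, the thermal scalar at $\beta=\beta_0$ obeys $\nabla^2\chi=(\kappa/\alpha')\Phi\chi$, and $\rho_w\propto\chi^2$ \cite{HP}. Linearizing about constant $\chi$ gives $\delta\rho/\rho_w=-2\kappa\Phi/\alpha'k^2$. This agrees with (\ref{fluid}), and the three values of $\kappa$ are those of the thermal scalar theory, as listed in \cite{ELT}.

The damping term can be compared with the homogeneous calculation of \cite{SZ,Sasai}. For the bosonic string they find a viscosity tensor $\eta(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$, where $\eta$ is $3/2\pi c$ times the entropy density $\beta_0\rho_w$. With $c=24$ this gives a longitudinal damping rate $2\eta k^2/\rho_w=l_sk^2/2$, which equals $2Dk^2$.

Finally, for an infinitely long string in light-cone gauge the classical approximation can be dropped. The operator $e^{i\bk\cdot\bX}$ has weights $h=\bar h=\alpha'k^2/4$. Its thermal commutator in the forward light cone is $2\sin(2\pi h)$ times the factor $[\pi l_s/\beta_L\sinh(\pi u/\beta_L)]^{2h}$ and the corresponding factor in $v$. The Laplace transform factorizes, as is familiar from black hole physics \cite{CFT}:
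\bea \label{quantum}
\hat K(s)&=&\mu\rho_w\sin(2\pi h)\prod_{j=L,R}\frac{\beta_j}{2\pi}
\Big(\frac{2\pi l_s}{\beta_j}\Big)^{2h}\nonumber\\
&&\times\,B\Big(h+\frac{\beta_js}{4\pi},\,1-2h\Big).
\eea
Here $B$ is Euler's beta function, and the powers of $l_s$ reflect a choice of normalization for the off-shell operator. For $h\ll1$ and $|s|\beta_j\ll1$ this reduces to the leading term of (\ref{result}). The poles lie at $s=-D_jk^2-4\pi n/\beta_j$, with $n=0,1,\dots$. All modes of the long string other than the two we have found thus decay within a string time.

\section{Jeans Instability of a String Gas}

We now let the perturbation source the potential,
\be \label{Poisson}
k^2\Phi_\bk=-4\pi G\,\delta\rho_\bk ,
\ee
on a static background with the dilaton and moduli fixed. We define $\omega_J=(4\pi G\rho_w)^{1/2}$ and assume weak gravity, $\omega_Jl_s\ll1$. The length $1/\omega_J$ is of the order of the Hubble radius which Einstein gravity would assign to this density, and we consider $\omega_J\ll k\ll l_s^{-1}$.

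In this range the stresses are negligible as sources. By energy and momentum conservation, the longitudinal stress perturbation is smaller than $\delta\rho$ by a factor of order $(|s|+Dk^2)^2/k^2$. The transverse stresses involve the components of $\bX$ orthogonal to $\bk$, which for a long string are independent of $\rho_\bk$.

By (\ref{Kdef}) and (\ref{Poisson}), a mode growing as $e^{st}$ must satisfy
\be \label{disp}
4\pi G\hat K(s)=k^2 .
\ee
The number of such modes can be found without approximating $\hat K$. Since $C$ is a real autocorrelation function, $C(t)=\int d\nu(\omega)\cos\omega t$ with a positive measure $\nu$. Then (\ref{FDT}) gives
\be
\hat K(s)=\beta_0\int d\nu(\omega)\,\frac{\omega^2}{\omega^2+s^2}.
\ee
For ${\rm Re}\,s>0$ this is real only if $s$ is real, and along the real axis it decreases strictly to zero. There is thus exactly one growing mode if $4\pi G\hat K(0)>k^2$, and none otherwise.

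Setting $s=0$ in (\ref{result}), we find
\be
\frac{4\pi G\hat K(0)}{k^2}=\frac{k_J^4}{k^4}\,\big[1+O(kl_s)\big],
\ee
where the Jeans wave number is
\be \label{kJ}
k_J=\Big(\frac{4\pi G\rho_w}{D_LD_R}\Big)^{1/4}
=\Big(\frac{8\pi\kappa\,G\rho_w}{\alpha'}\Big)^{1/4}.
\ee
Since $k_J\sim(\omega_J/l_s)^{1/2}$, it lies well inside the range of validity of the calculation.

For an unstable mode, (\ref{result}) turns (\ref{disp}) into
\be
1=\frac{\omega_J^2}{(s+D_Lk^2)(s+D_Rk^2)}
+O\Big(\frac{\omega_J}{k}\,\frac{\omega_J}{s+Dk^2}\Big).
\ee
This forces $s+Dk^2$ to be of order $\omega_J$, so the last term is $O(\omega_J/k)$. The dispersion relation is therefore
\be \label{dispersion}
(s+D_Lk^2)(s+D_Rk^2)=\omega_J^2\,\big[1+O(\omega_J/k)\big],
\ee
and to leading order the growth rate is
\be \label{rate}
s=\sqrt{4\pi G\rho_w+\tfrac14(D_R-D_L)^2k^4}\,-\,Dk^2 .
\ee
For type II strings this is (\ref{typeII}).

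The homogeneous gas is linearly stable if $R<1/k_J$ and unstable if $R>1/k_J$, up to relative corrections of order $k_Jl_s$ in the threshold. For $\omega_J\ll k\ll k_J$ the growth rate is $\omega_J$. On these scales the long strings cluster like dust, although each piece of string moves relativistically.

The growth rate could not have been inferred from the static theory. The thermal scalar equations coincide with those of a static Newtonian Bose condensate \cite{EST}. Such a condensate has the same threshold (\ref{kJ}), but its dispersion relation is $s^2=\omega_J^2-D_LD_Rk^4$ \cite{HBG}. It oscillates for $k>k_J$, and its growth rate vanishes as $(k_J-k)^{1/2}$. The string gas relaxes for $k>k_J$, and its growth rate vanishes linearly.

\section{Discussion and Conclusions}

We have derived the equation of motion for density perturbations of an ideal string gas above the Hagedorn density. The speed of sound which governs them is (\ref{cs}), sound does not propagate, and self-gravity leads to the growth rate (\ref{rate}).

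Within the setting of \cite{LB}, this settles the Jeans problem: the instability is present. The Jeans length is much larger than (\ref{LB}) would suggest, and much smaller than the estimate $1/\omega_J$ appropriate to a relativistic gas \cite{AW}. It is of the order of the geometric mean of $1/\omega_J$ and the string length. For type II strings with $G=10^{-6}l_s^2$ and $\rho_w=l_s^{-4}$, for example, $1/k_J\simeq10\,l_s$ and $1/\omega_J\simeq280\,l_s$. The millimeter-sized torus considered in \cite{LB} is far inside the unstable range.

One can also estimate how long the gas remains homogeneous. Suppose it starts with the thermal fluctuations of the free gas. The variance of $\delta\rho/\rho_w$ per logarithmic interval of $k$ is then
\be
\frac{k^3C(0)}{2\pi^2\rho_w^2}\simeq\frac{k}{2\pi^2\beta_0\rho_wD_LD_R}.
\ee
Modes somewhat longer than the Jeans length become nonlinear after a time of order $\omega_J^{-1}\ln(\rho_wl_s^3/k_J)$. A homogeneous quasi-static phase which lasts much longer needs an ingredient that changes the dynamics at the scale $1/k_J$.

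Two limitations should be kept in mind. First, the background is static by assumption. If it expands at a rate comparable to $\omega_J$, the distribution of string shapes is driven out of equilibrium on the scales which matter near $k_J$, and the calculation must be redone.

Second, the strings interact only through their mean gravitational field. Reconnections occur at a rate of order $G\rho$ per unit worldsheet area, so they are not rare on the patch of area $\omega_J^{-2}$ which enters (\ref{K}). We nevertheless expect (\ref{main}) to survive at weak coupling. It is a local equation, and its coefficients are an equilibrium susceptibility and a viscosity. The latter is set by correlations over a string time, during which the probability of a reconnection is only of order $G\rho l_s^2$. We have not proved this expectation. Doing so would be a first step towards a real-time theory of the self-gravitating string configurations of \cite{HP,Chu,EST}.

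\begin{thebibliography}{99}

\bibitem{BV} R.~H.~Brandenberger and C.~Vafa, Nucl.\ Phys.\ B {\bf 316}, 391 (1989).

\bibitem{NBV} A.~Nayeri, R.~H.~Brandenberger and C.~Vafa, Phys.\ Rev.\ Lett.\ {\bf 97}, 021302 (2006).

\bibitem{LB} N.~Lashkari and R.~H.~Brandenberger, ``Speed of Sound in String Gas Cosmology,'' arXiv:0806.4358.

\bibitem{RHB} R.~H.~Brandenberger, ``String Gas Cosmology,'' arXiv:0808.0746.

\bibitem{HP} G.~T.~Horowitz and J.~Polchinski, Phys.\ Rev.\ D {\bf 57}, 2557 (1998).

\bibitem{Chu} J.~Chu, ``From Black Strings to Fundamental Strings: Non-uniformity and Phase Transitions,'' arXiv:2410.23597.

\bibitem{EST} R.~Emparan, M.~Sanchez-Garitaonandia and M.~Toma\v{s}evi\'c, ``String Theory in a Pinch: Resolving the Gregory-Laflamme Singularity,'' arXiv:2411.14998.

\bibitem{ELT} R.~Emparan, L.~Lehner and S.~Trezzi, ``Love at the String Scale: Tidal Deformability Across the Black Hole-String Transition,'' arXiv:2608.23077.

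\bibitem{SZ} Y.~Sasai and A.~Zahabi, ``Shear viscosity of a highly excited string and the black hole membrane paradigm,'' arXiv:1010.5380.

\bibitem{Sasai} Y.~Sasai, ``Closed string transport coefficients and the membrane paradigm,'' arXiv:1104.5556.

\bibitem{Manes} J.~L.~Ma\~nes, ``Portrait of the String as a Random Walk,'' arXiv:hep-th/0412104.

\bibitem{Frey} A.~R.~Frey, R.~Mahanta, A.~Maharana, F.~Muia, F.~Quevedo and G.~Villa, ``String Thermodynamics In and Out of Equilibrium: Boltzmann Equations and Random Walks,'' arXiv:2310.11494.

\bibitem{SV} D.~Schubring and V.~Vanchurin, ``Transport Equation for Nambu-Goto Strings,'' arXiv:1310.6763.

\bibitem{PRW} A.~Pradhan, L.~Rufino and S.~Watson, ``Cosmological Dynamics of the Thermal Scalar Near the Hagedorn Temperature,'' arXiv:2606.13611.

\bibitem{DJT} N.~Deo, S.~Jain and C.-I.~Tan, Phys.\ Lett.\ B {\bf 220}, 125 (1989); Phys.\ Rev.\ D {\bf 40}, 2626 (1989); N.~Deo, S.~Jain, O.~Narayan and C.-I.~Tan, Phys.\ Rev.\ D {\bf 45}, 3641 (1992).

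\bibitem{SH} D.~P.~Skliros and M.~B.~Hindmarsh, ``Large Radius Hagedorn Regime in String Gas Cosmology,'' arXiv:0712.1254, Sec.~IV.

\bibitem{MT} D.~Mitchell and N.~Turok, Phys.\ Rev.\ Lett.\ {\bf 58}, 1577 (1987).

\bibitem{DV} T.~Damour and G.~Veneziano, Nucl.\ Phys.\ B {\bf 568}, 93 (2000).

\bibitem{Kubo} R.~Kubo, Rep.\ Prog.\ Phys.\ {\bf 29}, 255 (1966).

\bibitem{CFT} S.~S.~Gubser, Phys.\ Rev.\ D {\bf 56}, 7854 (1997); D.~Birmingham, I.~Sachs and S.~N.~Solodukhin, Phys.\ Rev.\ Lett.\ {\bf 88}, 151301 (2002).

\bibitem{HBG} W.~Hu, R.~Barkana and A.~Gruzinov, Phys.\ Rev.\ Lett.\ {\bf 85}, 1158 (2000).

\bibitem{AW} J.~J.~Atick and E.~Witten, Nucl.\ Phys.\ B {\bf 310}, 291 (1988).

\end{thebibliography}

\end{document}
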